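# Self-Induced Transparency of Acoustic Cavities as a Signature of Unstable Defect States

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact criterion is derived for self-induced transparency, the splitting of a driven resonance, in a cavity mode coupled to any number of defect variables that respond to the vibration intensity. A stable line is split if and only if, somewhere on it, the defects occupy a state that would have an odd number of unstable directions at fixed vibration amplitude. Instantaneous nonlinear damping, the existing model for unswept quartz, therefore cannot produce the effect. The peaks of the doublet have equal, power-independent amplitudes, their squared separation is linear in power, and they are accompanied by folds of the response that recede without limit. A mean-field ensemble of interacting ions with an arbitrary distribution of binding energies is then solved. Transparency, receding jumps and, for fast ions, oscillations at the line centre all appear at the same critical interaction strength.

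## I. Introduction

Bulk Acoustic Wave (BAW) cavities made of unswept quartz become nonlinear at very low powers when cooled to liquid helium temperatures. Goryachev, Farr, Ivanov and Tobar [1] observed five effects: jumps in frequency sweeps, jumps in power sweeps, a power-dependent frequency, relaxation oscillations and self-induced transparency. Following work on resonant bars with defects [2], they modelled the cavity as one mode with amplitude-dependent damping, and obtained transparency by first-order perturbation theory. The same model has since been applied to lithium niobate [3]. Isolated resonances caused by nonlinear damping have been analysed by singularity theory [4], and recent studies of quartz treat saturation and heating of two-level systems [5,6].

The closest theoretical results concern superconducting resonators. Thomas *et al.* [7] considered loss that is a quasi-static function of dissipated power. They derived the slope and curvature of the response and noted that strong nonlinear dissipation can reverse the extremum at resonance. Segev *et al.* [8] obtained bistable and self-oscillating zones from a hot spot with a step-like loss, and Brenner *et al.* [9] described cratered resonances in terms of oscillatory and stochastic states. The idea that a bistable medium oscillates under negative feedback is also known from optics [10] and from the mean-field Ising model [11].

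This work gives a necessary and sufficient condition for a stationary, dynamically stable doublet, valid for any number of defect variables and any relaxation rates. The condition shows that the doublet calculated in Ref. [1] is an artefact of the approximation, and identifies what that model lacks. Adding the missing ingredient gives a model in which all five effects can be proved and whose stable absorptive lineshapes can be characterised completely. The work is analytical, and no data are fitted.

## II. Analysis Technique

Let $a=U+iV=Me^{i\theta}$ be the slow amplitude of the mode, $n=M^2$ its intensity, $A>0$ the drive amplitude and $\Omega$ the detuning. The defects are described by $m$ real variables $\mathbf x$, such as site occupations or local temperatures:

$$
\begin{aligned}
\dot a&=-\big[\Gamma(\mathbf x,n)+i\delta\big]a+A,\qquad \delta=\Omega+\Delta(\mathbf x,n),\\
\dot{\mathbf x}&=\mathbf f(\mathbf x,n).
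\end{aligned}\tag{1}
$$

The damping $\Gamma>0$, the frequency shift $\Delta$ and the kinetic law $\mathbf f$ are arbitrary smooth functions. The physical assumptions are that only one mode takes part and that the defects do not sense its phase.

Steady states satisfy

$$
\mathbf f=0,\qquad A\cos\theta=\Gamma M,\qquad A\sin\theta=-\delta M. \tag{2}
$$

A state with $\delta=0$ is called a *phase resonance*. A state is *stable* if all eigenvalues of the Jacobian $J$ of system (1) have negative real parts. Two determinants are needed:

$$
D=\det(-J),\qquad D_0=\det\left(-\frac{\partial\mathbf f}{\partial\mathbf x}\right), \tag{3}
$$

with $D_0=1$ for $m=0$. Stability implies $D>0$. The second determinant describes the defects with the amplitude held fixed, or *clamped*. It is negative exactly when the clamped defects have an odd number of positive eigenvalues and no zero eigenvalue.

A *stable branch* is a continuous family of stable states over an interval of $\Omega$ at fixed $A$. By the implicit function theorem it is smooth and locally unique. It is *complete* if it covers all $\Omega$ with $\Delta$ bounded. As in the model of Ref. [1], transparency means a splitting of $M(\Omega)$: at some detuning, $M$ is smaller than at a point on each side.

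## III. General Results

System (1) has the following properties.

- **Slope law.** A stable branch contains at most one phase resonance, and along it

$$
\frac{dM}{d\Omega}=-\,\delta\,M\,\frac{D_0}{D}. \tag{4}
$$

- **Transparency criterion.** A complete stable branch is split if and only if $D_0<0$ somewhere on it. A stable branch with $D_0>0$, complete or not, has no interior minimum of $M$.

- **Splitting law.** Maxima away from phase resonance lie at points where the intensity is stationary along the curve $\mathbf f(\mathbf x,n)=0$. Such a *turning point*, if isolated, has values $n_*,\Gamma_*,\Delta_*$ independent of the drive. The maxima have $M^2=n_*$ and lie at

$$
\Omega_\pm=-\Delta_*\pm\sqrt{A^2/n_*-\Gamma_*^2}. \tag{5}
$$

- **Jump law.** Each nondegenerate turning point with $n_*>0$ generates two lines of folds of the response, which for large $A$ lie at

$$
\Omega=-\Delta_*\pm A/\sqrt{n_*}+O(1/A). \tag{6}
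$$

To derive the slope law, write the mode equation as

$$
\dot M=-\Gamma M+A\cos\theta,\qquad \dot\theta=-\Omega-\Delta-\frac{A}{M}\sin\theta .
$$

In the variables $\mathbf y=(M,\theta,\mathbf x)$, Eq. (2) shows that the $\theta$ column of $J$ is $(\delta M,-\Gamma,\mathbf 0)^T$. Differentiating the steady-state conditions gives

$$
J\,\frac{d\mathbf y}{d\Omega}=(0,1,\mathbf 0)^T. \tag{7}
$$

By Cramer's rule,

$$
\frac{dM}{d\Omega}\det J=
\det\begin{pmatrix}0&\delta M&*\\ 1&-\Gamma&*\\ \mathbf 0&\mathbf 0&\partial\mathbf f/\partial\mathbf x\end{pmatrix}
=-\delta M\det\frac{\partial\mathbf f}{\partial\mathbf x}.
$$

The dimensions $m+2$ and $m$ have the same parity, so Eq. (4) follows.

At $\delta=0$ the unique solution of Eq. (7) is $d\mathbf y/d\Omega=(0,-1/\Gamma,\mathbf 0)^T$. Thus $\Delta$ is stationary there and $d\delta/d\Omega=1$. A function with positive slope at every zero has at most one zero on an interval. If this zero $\Omega_0$ exists, $\delta$ has the sign of $\Omega-\Omega_0$.

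It follows that for $D_0\ge0$ the amplitude cannot grow as the drive moves away from $\Omega_0$, and for $D_0>0$ it strictly falls. On a branch with no phase resonance the amplitude is monotonic. In these cases the line is not split.

For the converse, consider a complete branch $\mathbf y(\Omega)$. It has a phase resonance because $\delta\to\pm\infty$ at its ends. By Eq. (2), reversing the sign of $\theta$ turns the state at $\Omega$ into a steady state at $\bar\Omega=\Omega-2\delta$.

This mirror state lies on the same branch. Indeed, the set of $\Omega$ for which it equals $\mathbf y(\bar\Omega)$ contains $\Omega_0$, is closed by continuity, and is open by local uniqueness. Each value of $(M,\mathbf x)$ attained on one side of $\Omega_0$ is therefore attained on the other.

If $D_0<0$ somewhere, it is consequently negative at some $\Omega>\Omega_0$. Equation (4) gives $M(\Omega+\epsilon)>M(\Omega)$ for small $\epsilon>0$. The mirror image of $\Omega+\epsilon$ lies below $\Omega_0$ and has the same amplitude. The line is split, which proves the criterion.

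At a stable state the last $m$ rows of $J$ are independent. Hence $\mathbf f=0$ defines a smooth curve $\mathbf x(h)$, $n=N(h)$ nearby, which depends on neither $A$ nor $\Omega$. With a prime denoting the $h$ derivative, its tangent has $N'=0$ exactly when $\partial\mathbf f/\partial\mathbf x$ is singular, that is, when $D_0=0$. On this curve Eq. (2) reduces to

$$
A^2=F(h,\Omega)\equiv N(h)\big[\Gamma(h)^2+(\Omega+\Delta(h))^2\big]. \tag{8}
$$

By Eq. (4), a maximum with $\delta\neq0$ has $D_0=0$ and is a turning point. Solving Eq. (8) there gives Eq. (5).

Finally, folds satisfy

$$
F'=N'(\Gamma^2+\delta^2)+2N(\Gamma\Gamma'+\delta\Delta')=0. \tag{9}
$$

Divide by $\delta^2$ and apply the implicit function theorem at $1/\delta=0$, $h=h_*$, where $N'=0$ and $N''\ne0$. For each sign of $\delta$ there is a solution $h=h_*+O(1/\delta)$, on which $N=n_*+O(\delta^{-2})$. Then $A^2=n_*\delta^2+O(1)$, which gives Eq. (6).

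On these lines $F''=N''\delta^2+O(\delta)$ and $\partial F/\partial\Omega=2N\delta$ are nonzero. Two steady states therefore merge and vanish when the line is crossed, whether by changing the frequency or the power.

The criterion also constrains the reflection coefficient of an ideal one-port cavity, $r=1-2\kappa a/A$, where $\kappa$ is the coupling part of $\Gamma$. One has $|r|\ge1-2\kappa M/A$, with equality at an undercoupled phase resonance ($2\kappa<\Gamma$). If $D_0>0$ along a stable branch through such a resonance, that point is the strict global minimum of $|r|$ on the branch. A doublet of two equally deep principal dips is then impossible.

## IV. Limits of Instantaneous Nonlinear Losses

The model used to derive transparency in Ref. [1] is system (1) with $m=0$, $\Delta=0$ and a polynomial $\Gamma(n)$. It does produce jumps on both sides of the resonance, but it has three limitations at every polynomial order.

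First, $D_0=1$, so no stable branch is split. This can be checked directly. The exact response obeys $\Omega^2=A^2/n-\Gamma(n)^2$, so each amplitude occurs at no more than two detunings, whereas a continuous doublet takes some amplitude four times. The additional extrema in Eqs. (5) and (6) of Ref. [1] come from replacing $n$ inside $\Gamma$ by its linear value. They appear where the derivative of the correction cancels that of the leading term, so the correction is no longer small.

Second, Eq. (9) places the folds at $\Omega^2=-\Gamma(\Gamma+2n\,d\Gamma/dn)$. The right side is a polynomial with negative leading coefficient and is bounded above for $n\ge0$. The jumps cannot recede indefinitely with power.

Third, no oscillation exists at $\Omega=0$. There $\dot V=-\Gamma V$, so a periodic orbit must have $V=0$, and the remaining scalar equation for $U$ has no nonconstant periodic solution. The instability region reported in Fig. 7 of Ref. [1], from $-8$ to $18$ Hz, includes zero detuning.

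Delay alone does not remove the first limitation. Any number of variables obeying $\tau_j\dot x_j=X_j(n)-x_j$ gives $D_0=\prod_j\tau_j^{-1}>0$. The defects need positive feedback of their own.

## V. Mean-Field Model of Cooperative Ionic Losses

Suppose that each ion is either tightly bound or in a loose state that absorbs sound. Vibration favours the loose state, and so does the release of other ions. The probability $p_j$ that ion $j$ is loose is taken to obey

$$
\tau\dot p_j=\varphi_j(h)-p_j,\qquad h=n+wx,\qquad x=\sum_jc_jp_j . \tag{10}
$$

Here $w\ge0$ is the interaction strength and the positive weights $c_j$ sum to one. A standard choice is $\varphi_j=1/(1+e^{E_j-h})$, with arbitrary binding energies $E_j$ and with $n$ in suitable units. This is Glauber kinetics [12] for a mean-field random-field Ising model [13].

Let $\Phi=\sum_jc_j\varphi_j$, and let the loose ions add damping $gx$, with $g>0$, and a frequency shift $bx$. Summing Eq. (10) closes the equations without further approximation:

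$$
\begin{aligned}
\dot a&=-\big[\gamma+gx+i(\Omega+bx)\big]a+A,\\
\tau\dot x&=\Phi(n+wx)-x .
\end{aligned}\tag{11}
$$

The eliminated variables contribute only the eigenvalue $-1/\tau$.

In what follows, $\Phi$ is any smooth function with $0<\Phi<1$, $\Phi'>0$ and $h\Phi'$ bounded. The clamped curve is

$$
x=\Phi(h),\qquad N(h)=h-w\Phi(h). \tag{12}
$$

The undriven crystal is assumed to have one equilibrium, which is stable. Thus $N$ has a single zero $h_0$, with $N'(h_0)>0$, and driven states have $h>h_0$.

To find their stability, rotate the phase so that the steady amplitude is real. Perturbations $u+iv$ of $a$ and $\xi$ of $x$ obey

$$
\begin{aligned}
\dot u&=-\Gamma u+\delta\, v-gM\xi,\\
\dot v&=-\delta\, u-\Gamma v-bM\xi,\\
\dot\xi&=(2M\Phi'/\tau)\,u-\lambda\xi,
\end{aligned}
$$

where $\lambda=N'/\tau$ equals $D_0$ for system (11). With $k=2N\Phi'/\tau>0$, the characteristic equation is

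$$
(s+\lambda)\big[(s+\Gamma)^2+\delta^2\big]+k\big[g(s+\Gamma)+b\delta\big]=0. \tag{13}
$$

A cubic $s^3+q_2s^2+q_1s+q_0$ is stable exactly when $q_2$, $q_0$ and $H=q_2q_1-q_0$ are positive. Here $q_1=\Gamma^2+\delta^2+2\Gamma\lambda+kg$, and the conditions are

$$
\begin{gathered}
q_2=2\Gamma+\lambda>0,\qquad q_0=F'/\tau>0,\\
H=2\Gamma\big[(\Gamma+\lambda)^2+\delta^2\big]+k\big[g(\Gamma+\lambda)-b\delta\big]>0 .
\end{gathered}\tag{14}
$$

At phase resonance Eq. (13) factorises for every $b$:

$$
(s+\Gamma)\left[s^2+(\Gamma+\lambda)s+\frac{(N\Gamma^2)'}{\tau\Gamma}\right]=0. \tag{15}
$$

A state with $\lambda<0$ can thus be stable. Releasing ions raises the loss, which lowers the amplitude and arrests further release.

### A. Common threshold

The behaviour is governed by one number,

$$
C=w\max_{h\ge h_0}\Phi'(h). \tag{16}
$$

For $C<1$, no stable branch is split, all folds lie in a bounded range of detuning, and every phase resonance is stable. For $C>1$, with nondegenerate turning points, the following hold for all $\gamma,g>0$ and all $b$:

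- for every $\tau$, a stable doublet obeying Eq. (5) exists over an interval of powers;
- for every $\tau$, each turning point gives two receding lines of jumps obeying Eq. (6);
- for all sufficiently small $\tau$, the phase resonance has an oscillatory instability.

If $C<1$, then $N'\ge1-C>0$, and Sec. III excludes splitting. Since $N\Phi'$ is bounded, Eq. (9) has no solution at large $|\delta|$. Both coefficients of the quadratic in Eq. (15) are positive, so phase resonances are stable.

If $C>1$, then $N$ has a first local maximum $n_1$ at some $h_1$. The phase resonance reaches it at $A_1^2=n_1\Gamma(h_1)^2$. The quadratic in Eq. (15) is then $s^2+\Gamma s+kg$, which is stable, so a stable branch exists for all nearby $A$ and $\Omega$.

Because $(N\Gamma^2)'>0$ at $h_1$, a drive slightly above $A_1$ moves the phase resonance to $h>h_1$, where $N<n_1$. The two states with $h=h_1$, at the detunings (5), belong to the same local branch and have intensity $n_1$. They are the peaks of the doublet.

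On the fold lines (6), $\lambda\to0$ and $|\delta|\to\infty$, so $q_2$ and $q_1$ are positive at large $A$. The merging state with $F'>0$ then satisfies conditions (14). A stable branch ends at the fold, and the response must jump.

For the last statement, choose an interval $[h_1,h_1+\epsilon]$ on which $(N\Gamma^2)'>0$, with $N'<0$ at its right end. For small $\tau$, the coefficient $\Gamma+N'/\tau$ in Eq. (15) changes from positive to negative on this interval while the constant term stays positive. A complex pair of eigenvalues therefore crosses the imaginary axis.

### B. Oscillations at the line centre

Let $\Phi$ be analytic and $b=\Omega=0$. If the steady state is unique, with $F'>0$ and $\Gamma+\lambda<0$, then system (11) has an attracting periodic orbit. A periodic orbit also exists for all sufficiently small $b$ and $\Omega$.

To show this, note that $\dot V=-\Gamma V$ with $\Gamma\ge\gamma$, so the plane $V=0$ is invariant and attracting. In this plane the flow enters the rectangle $0\le U\le2A/\gamma$, $0\le x\le1$ through all four sides. Its only equilibrium is a repeller, by Eq. (15). Removing a small neighbourhood of the equilibrium leaves an annulus that the flow enters through both boundaries. By the Poincaré–Bendixson theorem [14], the annulus contains a closed orbit.

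All closed orbits surround the equilibrium, and they are finite in number. Otherwise an analytic return map would have accumulating fixed points, and by continuation closed orbits would fill the annulus up to its boundaries. The innermost orbit attracts from inside and the outermost from outside. Counting outwards, the first orbit that attracts from outside therefore attracts from both sides.

Take a section through this orbit with coordinates $(z,V)$. The return map contracts $V$, and at $V=0$ it maps a small interval of $z$ into its interior. It thus maps a sufficiently thin rectangle into its interior. This property survives small changes of $b$ and $\Omega$, and Brouwer's fixed point theorem gives the perturbed periodic orbit.

For fast ions the oscillations are of relaxation type. A standard result [15] applies to a planar slow–fast system with an S-shaped critical curve, nondegenerate folds, and nonzero slow flow towards the folds on both attracting branches. Such a system has a limit cycle that converges to the loop formed by those branches and two jumps, with a period that converges to the time spent on the branches.

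These conditions hold when $N$ has just two turning points, both nondegenerate, with values $n_1>n_2$, and the unique steady state lies between them. As $\tau\to0$, the period tends to

$$
T=\int_{\sqrt{n_2}}^{\sqrt{n_1}}\left[\frac{1}{A-\Gamma_lM}+\frac{1}{\Gamma_uM-A}\right]dM, \tag{17}
$$

where $\Gamma_l(M)$ and $\Gamma_u(M)$ are the damping rates on the low-loss and high-loss branches of Eq. (12).

### C. Attainable lineshapes

Let $b=0$, and let $M$ be any smooth positive function of $y=\Omega^2$ on $[0,Y]$. It is a stable branch of system (11), for some $\Phi$ and some parameter values, if and only if

$$
G(y)\equiv\frac{A^2}{M^2}-y>0\quad\text{and}\quad\frac{dG}{dy}<0. \tag{18}
$$

On a stable branch $G=\Gamma^2$, and Eq. (8) gives $dh/dy=-N/F'<0$. Since $\Gamma$ increases with $h$, the conditions are necessary.

For sufficiency, choose $\gamma$ and $g$ so that $x(y)=(\sqrt G-\gamma)/g$ lies in $(0,1)$. Then choose $w$ so large that $h(y)=M^2+wx$ has negative derivative. Define $\Phi(h(y))=x(y)$, and extend it so that $w\Phi'<1$ outside a slightly larger interval on which $N>0$. This leaves $N$ with a single zero.

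The prescribed curve now solves Eq. (8), with $F'=-N/(dh/dy)>0$. Taking $\tau$ large makes $\Gamma+\lambda>0$, and all conditions (14) hold.

Conditions (18) allow $G$ to fall arbitrarily steeply and $dG/dy$ to cross $-1$ repeatedly. A single mode can therefore show a stable transparency window of any depth, or any number of peaks.

## VI. Example With Identical Ions

Take $\Phi=1/(1+e^{5-h})$, $w=6$, $g=\gamma$, $\tau=1/(3\gamma)$ and $b=0$, so that $C=3/2$. With $x$ as the parameter,

$$
N=5-6x+\ln\frac{x}{1-x},\qquad \Gamma+\lambda=\gamma(2x-1)(9x-4). \tag{19}
$$

The turning points are $x_{1,2}=(1\mp1/\sqrt3)/2$. Their intensities are $n_{1,2}=2\pm[\sqrt3-\ln(2+\sqrt3)]$, or approximately $2.415$ and $1.585$.

At the line centre the normalised power is $P=A^2/\gamma^2=N(1+x)^2$. It increases with $x$ wherever $2N+(1+x)N_x>0$, with $N_x=dN/dx$. This needs checking only between the turning points. Setting $x=\tfrac12+z$ gives $-N_x\le2-16z^2$, so there

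$$
-(1+x)N_x\le3+2z-16z^2\le\tfrac{49}{16}<2n_2\le 2N .
$$

The state at the line centre is therefore unique at every power. Equations (4), (15) and (19), together with Sec. V B, give the following sequence.

| Loose fraction | Power $P$ (rounded) | Behaviour at $\Omega=0$ |
|---|---|---|
| $x<x_1$ | below 3.54 | stable maximum |
| $x_1<x<4/9$ | 3.54 to 4.40 | stable minimum (transparency) |
| $4/9<x<1/2$ | 4.40 to 4.50 | attracting oscillation |
| $1/2<x<x_2$ | 4.50 to 5.07 | stable minimum |
| $x>x_2$ | above 5.07 | stable maximum |

In the first two rows the whole frequency sweep is single-valued and stable. Every state there has $N\Gamma^2\le A^2$, hence $x<4/9$ and $\Gamma+\lambda>0$. In addition,

$$
\gamma^{-2}\,\frac{\partial F}{\partial x}=\frac{PN_x}{N}+2N(1+x)>0 .
$$

This is immediate for $x\le x_1$. For $x_1<x<4/9$, the bounds $N>2$ and $N_x\ge-2$ make the first term greater than $-4.5$ and the second greater than $4.8$.

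The doublet also appears in reflection, where $1-|r|^2=4\kappa(\Gamma-\kappa)N/A^2$. At $x=4/9$ one has $N\approx2.110$ and $N_x=-39/20$, so $(\Gamma-\kappa)N$ decreases with $x$ for $\kappa\le\gamma/3$. Just below the onset of oscillations, $|r|$ thus has a central maximum between two equally deep dips.

Jumps occur at higher powers. For example, $x=1/2$ is a fold at $P=6$, $\Omega=\pm\sqrt3\,\gamma/2$. There $\partial^2F/\partial x^2=-8\gamma^2$, $q_2=3\gamma/2$ and $q_1=3\gamma^2/2$, so a stable branch ends in both frequency and power sweeps.

A small nonzero $b$ preserves these effects and moves the phase resonance to $\Omega_0=-bx$, which varies monotonically with power. One set of parameters thus gives all five types of behaviour listed in Ref. [1].

## VII. Conclusion

For a single mode coupled to intensity-driven defects, stationary self-induced transparency has one cause: the cavity stabilises a defect state that would be unstable at fixed amplitude. Higher-order damping terms and independently relaxing defects cannot replace this mechanism. In the ionic model it appears at $C=1$, together with receding jumps and, for fast ions, oscillations at the line centre. Transparency followed by outward-moving jumps is also the sequence reported for the mode in Fig. 2(b) of Ref. [1].

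The splitting law can be tested without absolute calibration. If the complex signal is $S=S_\infty+c\,a/A$ with unknown constants, then $A|S-S_\infty|$ is proportional to $M$. Its two peaks should have equal heights that do not change with power. Their midpoint should stay fixed, and their squared separation should grow linearly with power. Two linear modes would instead give a fixed separation and heights proportional to $A$.

Equation (10) is phenomenological. Neither the interaction strength nor the very low power scale has been derived for alkali ions in quartz, and the mechanism remains to be confirmed in the measured samples. The results of Sec. III do not depend on that equation. A doublet that violates them would point to a second mode, to defects that follow the acoustic phase, or to a signal averaged over a nonstationary state.
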